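# Division of finite dynamical systems is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether one finite dynamical system divides another under the direct product is NP-complete, and that deciding irreducibility is coNP-complete. Both results hold for permutations given explicitly as graphs. We also solve both problems, and every univariate equation $P(X)=B$, in time $2^{O(\sqrt n)}$ for arbitrary systems. The exponent $1/2$ is optimal under the Exponential Time Hypothesis.

## 1. Introduction

A *system* is a map from a finite set to itself, or equivalently a functional digraph, taken up to isomorphism. Under disjoint union and direct product, systems form a commutative semiring [1]. We write $|X|$ for the number of states of $X$ and $C_\ell$ for the cycle of length $\ell$. A *permutation* is a sum of cycles. A system $H$ with $|H|\ge2$ is *irreducible* if $H=YZ$ implies $Y=C_1$ or $Z=C_1$.

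The *division problem* asks, given $A$ and $B$, whether $AX=B$ has a solution. **All inputs are explicit graphs**, so cycle lengths and multiplicities are in unary.

### Previous results

Division is in NP and irreducibility is in coNP. Polynomial-time division algorithms are known in several cases, including the following:

- $A$ and $B$ are connected and have a fixed point (Naquin and Gadouleau [2]).
- $A$ is a fixed permutation and $B$ is a permutation (Bridoux, Crespelle, Phan and Richard [3]).
- The shortest cycle length of $A$ divides all its other cycle lengths (Porreca and Rolland [4, 5], who also treat polynomials).

For arbitrary permutations, the best known bound is $|B|\,e^{O(\sqrt{|B|/|A|})}$, obtained by enumerating partitions [3]. NP-hardness was known for equations with many unknowns; see [5].

Whether division is NP-complete is asked in [2] and [4]. Gadouleau and Johnson [6] single out its complexity as a key open problem, even for permutations. Gadouleau, Riva, Rolland and Voge [7] show that division is polynomial for partial systems if and only if it is polynomial for total ones, and leave both cases open.

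The authors of [3] also raise the complexity of irreducibility, and whether the exponent $1/2$ in their running time can be lowered. They prove that a permutation on $n$ points has at most $e^{O(\sqrt n)}$ factorizations into irreducibles. Their examples have $2^{n^{o(1)}}$ factorizations, and they expect the upper bound to be far from accurate.

### New results

**Theorem 1.** There is a polynomial-time algorithm that turns a 3-CNF formula $\varphi$ with $m$ clauses into permutations $A,B,H$ with the following properties.

1. The systems $X$ with $AX=B$ are in bijection with the satisfying assignments of $\varphi$.
2. If $\varphi$ is unsatisfiable, then $H$ is irreducible. Otherwise $H$ is reducible, and its unordered factorizations into irreducibles are in bijection with the satisfying assignments.
3. $|A|\le m^{o(1)}$ and $|B|,|H|\le m^{2+o(1)}$.

**Corollary 2.**

1. Division is NP-complete and irreducibility is coNP-complete, both for permutations and for arbitrary systems. Counting the solutions of $AX=B$ for permutations is #P-complete.
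2. Under the Exponential Time Hypothesis (ETH), neither decision problem can be solved in time $2^{O(n^{1/2-\varepsilon})}$ for any $\varepsilon>0$, even for permutations. Here $n$ is the total number of states in the input.
3. Unconditionally, for infinitely many $n$, some permutation on $n$ points has at least $2^{n^{1/2-o(1)}}$ factorizations into irreducibles.

The next theorem shows that division of permutations accounts for all the difficulty of univariate equations.

**Theorem 3.** Let $P$ be a nonconstant univariate polynomial over systems, given by its list of coefficients, and let $B$ be a system. Deciding $P(X)=B$, finding a solution and counting the solutions have polynomial-time Turing reductions to the corresponding problems for division of permutations. Moreover:

1. All three tasks can be done in time $N^{O(1)}2^{O(\sqrt{|B|})}$, where $N$ is the input size.
2. All three can be done in polynomial time when the cycle lengths in the coefficients of $P$ are bounded by a constant. In particular, division by any fixed system is in P.
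3. Irreducibility of any system with $n$ states can be decided in time $2^{O(\sqrt n)}$.

Under ETH, division and irreducibility therefore have complexity $2^{n^{1/2\pm o(1)}}$.

Theorem 1 uses only classical facts about primes and edge colourings. Theorem 3 also uses results from [3] and [4], which are stated in Section 6.

### Idea of the reduction

The obstacle is the unary encoding. Every cycle length must be polynomially bounded, so it has few prime factors.

We label the vertices of a graph by integers so that only a few different ratios occur between adjacent labels. A small set of auxiliary primes then suffices to give each ratio an address. This yields a division instance whose solutions are exactly the orientations of the graph (Section 3). Deleting single cycles imposes local constraints on the orientation. A routing network turns any formula into a suitably labelled graph with such constraints (Section 4).

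## 2. The algebra of permutations

In-degrees and out-degrees multiply in a direct product. Hence **every factor of a nonempty permutation is a permutation**. This is true even among arbitrary digraphs, so our hardness results also hold for the partial systems of [6, 7].

Let $\mathcal R$ be the ring with $\mathbb Z$-basis $[1],[2],[3],\dots$ and product
$$[a][b]=[\operatorname{lcm}(a,b)].$$
Since $C_aC_b=\gcd(a,b)\,C_{\operatorname{lcm}(a,b)}$, we may identify $C_\ell$ with $\ell[\ell]$. An element of $\mathcal R$ is then a permutation exactly when, for every $\ell$, its coefficient of $[\ell]$ is a nonnegative multiple of $\ell$. That coefficient counts the points on cycles of length $\ell$. The *lengths* of a permutation are the lengths of its cycles.

For $j\ge1$, let $\operatorname{Fix}_j:\mathcal R\to\mathbb Z$ be the linear map sending $[\ell]$ to $1$ if $\ell\mid j$ and to $0$ otherwise. These maps are Burnside's marks. They are ring homomorphisms, and by Möbius inversion their values determine an element of $\mathcal R$.

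**Lemma 4.** For a permutation $A$ and $\Delta\in\mathcal R$, the following are equivalent.

1. $A\Delta=0$.
2. $\operatorname{Fix}_j(\Delta)=0$ whenever $j$ is a multiple of a length of $A$.
3. $[a]\Delta=0$ for every length $a$ of $A$.

*Proof.* A product is zero if and only if every $\operatorname{Fix}_j$ vanishes on it. Now $\operatorname{Fix}_j(A)\ne0$ exactly when some length of $A$ divides $j$, and $\operatorname{Fix}_j([a])\neq0$ exactly when $a\mid j$. ∎

## 3. Encoding orientations by division

Let $G=(V,E)$ be a simple graph with $E\neq\emptyset$ and maximum degree at most $3$. Suppose its vertices carry distinct squarefree positive integer labels $d(u)$.

For an edge $e=uv$, put $g=\gcd(d(u),d(v))$ and write $d(u)=g\alpha$ and $d(v)=g\beta$. Call the unordered pair $\{\alpha,\beta\}$ the *ratio* of $e$. Put
$$\delta_e=\alpha\beta,\qquad \lambda_e=g\alpha\beta .$$
The integers $g,\alpha,\beta$ are pairwise coprime, so
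$$\lambda_e=\operatorname{lcm}(d(u),d(v))=\operatorname{lcm}(d(u),\delta_e)=\operatorname{lcm}(d(v),\delta_e).\tag{1}$$
The ratio of $e$ and the number $\lambda_e$ together determine $g$. They therefore determine both labels, and hence the edge $e$.

### 3.1 The divisor

Greedily choose a proper edge colouring $\gamma:E\to\{1,\dots,5\}$. The *type* of an edge is the pair consisting of its ratio and its colour. Since $\delta_e$ depends only on the type $\tau$ of $e$, we also write it as $\delta_\tau$.

Let $\kappa$ be an even integer such that at most $2^\kappa$ types occur. Give these types distinct addresses $b(\tau)\in\{0,1\}^\kappa$. Let $Q$ be a set of $2\kappa+62$ primes, none of which divides a label. Name them as follows:

- $q_{i,0}$ and $q_{i,1}$, for $1\le i\le\kappa$;
- $c_J$ and $c'_J$, for each of the $31$ nonempty sets $J\subseteq\{1,\dots,5\}$.

For a type $\tau$ with colour $\gamma(\tau)$, put
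$$S_\tau=\{q_{i,b(\tau)_i}:1\le i\le\kappa\}\ \cup\ \{c_J,c'_J:\gamma(\tau)\in J\}.$$
These sets are distinct, and they all have the same even size $k=\kappa+32$. Write $S_e=S_\tau$ when $e$ has type $\tau$. Distinct edges at a common vertex have different colours, and so have different sets $S_e$.

For $T\subseteq Q$, let $\pi(T)$ be the product of the primes in $T$. Define
$$a_R=\pi(Q\setminus R)\quad\text{for }R\subseteq Q\text{ with }|R|=k-1,$$
$$a_\tau=\delta_\tau\,\pi(Q\setminus S_\tau)\quad\text{for each type }\tau\text{ that occurs}.$$
The divisor is
$$A=\sum_R C_{a_R}+\sum_\tau C_{a_\tau}.\tag{2}$$

### 3.2 The quotients

Abbreviate $[u,T]=[d(u)\pi(T)]$. Distinct pairs $(u,T)$ give distinct basis elements. Put $N_e=\lambda_e\pi(S_e)$. For an orientation $O$ of $G$, define
$$Y(O)=\sum_{e\in E}N_e\Bigg(\sum_{\substack{T\subseteq S_e\\|T|\text{ even}}}[\operatorname{head}(e),T]+\sum_{\substack{T\subseteq S_e\\|T|\text{ odd}}}[\operatorname{tail}(e),T]\Bigg).\tag{3}$$

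This is a permutation, because $d(u)\pi(T)$ divides $N_e$ whenever $u\in e$ and $T\subseteq S_e$.

For $u\in e$, the coefficient of $[u,S_e]$ in $Y(O)$ is $N_e$ if $u$ is the head of $e$, and $0$ otherwise. Thus distinct orientations give distinct permutations.

Fix any orientation $O_0$ and put $Y_0=Y(O_0)$.

**Proposition 5.** The permutations $Y$ with $AY=AY_0$ are exactly the permutations $Y(O)$.

*Proof.* Reversing an edge $e=uv$ changes (3) by
$$\pm N_e\big([d(u)]-[d(v)]\big)\prod_{q\in S_e}\big([1]-[q]\big).\tag{4}$$
We claim that $[a]$ annihilates (4) for every length $a$ of $A$.

If some $q\in S_e$ divides $a$, this follows from $[a]([1]-[q])=0$. That covers every $a_R$, since $|R|<|S_e|$. It also covers every $a_\tau$ with $S_\tau\ne S_e$. The one remaining length is a multiple of $\delta_e$, so it annihilates $[d(u)]-[d(v)]$ by (1).

Hence $AY(O)=AY_0$ for every $O$.

Conversely, let $Y$ be a permutation with $AY=AY_0$. By Lemma 4,
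$$[a]Y=[a]Y_0\quad\text{for every length }a\text{ of }A.\tag{5}$$

*Step 1: every length of $Y$ has the form $d(u)\pi(T)$, with $T\subseteq S_e$ for some edge $e$ at $u$.*

Let $\ell$ be a length of $Y$. All coefficients of $Y$ are nonnegative. So (5) shows that for each $R$ there is a length $\ell_R$ of $Y_0$ with
$$\operatorname{lcm}(\ell,a_R)=\operatorname{lcm}(\ell_R,a_R).$$
It follows that $\ell$ is squarefree, and that its part coprime to $\pi(Q)$ is a label $d(u)$. Write $\ell=d(u)\pi(T)$. The same equality now shows that, for each $R$, there is an edge $e$ at $u$ with $T\cap R\subseteq S_e$.

Suppose that $T\not\subseteq S_e$ for every edge $e$ at $u$. For each of these at most three edges, pick an element of $T\setminus S_e$. Since $k-1\ge3$, some $R$ contains all the chosen elements. This contradicts the previous paragraph.

*Step 2: $Y$ determines an orientation.*

Let $y(u,T)$ be the coefficient of $[u,T]$ in $Y$. Fix an edge $e=uv$ of type $\tau$. The coefficient of $[\lambda_e\pi(Q)]$ in $[a_\tau]Y$ is the sum of $y(w,T)$ over the pairs with
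$$\operatorname{lcm}(d(w),\delta_\tau)=\lambda_e\quad\text{and}\quad T\supseteq S_\tau .$$

Consider such a pair with $y(w,T)\ne0$. By Step 1, $T\subseteq S_f$ for some edge $f$ at $w$. Since $|S_f|=|S_\tau|$, we get $T=S_\tau=S_f$, so $f$ has type $\tau$. By (1), $\lambda_f=\lambda_e$. Hence $f=e$.

The coefficient is therefore $y(u,S_e)+y(v,S_e)$. The same computation applies to $Y_0$, so (5) gives
$$y(u,S_e)+y(v,S_e)=N_e .$$

Because $Y$ is a permutation, the first summand is a multiple of $d(u)\pi(S_e)$ and the second is a multiple of $d(v)\pi(S_e)$. Both of these numbers divide $N_e$. Each summand is thus divisible by both, and hence by their least common multiple, which is $N_e$.

So one summand is $N_e$ and the other is $0$. Orient $e$ towards the endpoint with coefficient $N_e$. Doing this for every edge defines an orientation $O$.

*Step 3: $Y=Y(O)$.*

By Steps 1 and 2, the difference $\Delta=Y-Y(O)$ involves only elements $[u,T]$ with $|T|\le k-1$. Write $\Delta(u,T)$ for its coefficients. We know that $[a_R]\Delta=0$ for all $R$.

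Suppose $\Delta\ne0$. Choose $(u,T)$ with $\Delta(u,T)\neq0$ and $|T|$ as large as possible, and choose $R\supseteq T$ of size $k-1$. Multiplication by $[a_R]$ sends $[u,T']$ to $[u,T'\cup(Q\setminus R)]$. The set $T'\cup(Q\setminus R)$ contains $T$ if and only if $T'$ does.

Summing the coefficients of $[a_R]\Delta$ over all $[u,T'']$ with $T''\supseteq T$ therefore gives
$$0=\sum_{T'\supseteq T}\Delta(u,T')=\Delta(u,T),$$
a contradiction. ∎

### 3.3 Local constraints

A *constraint* is a triple $(u,F,\mathrm{in})$ or $(u,F,\mathrm{out})$, where $F$ is a nonempty set of edges at $u$. An orientation satisfies it if at least one edge of $F$ points into $u$, respectively out of $u$.

Given a constraint, let $J=\gamma(F)$. Put $T=\{c_J,c'_J\}$ for an in-constraint and $T=\{c_J\}$ for an out-constraint. The *test cycle* of the constraint is $C_{d(u)\pi(T)}$. Distinct constraints have distinct test cycles.

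For an edge $e$ at $u$, we have
$$T\subseteq S_e\iff\gamma(e)\in J\iff e\in F,$$
because the colouring is proper. By (3), $Y(O)$ thus contains the test cycle if and only if $O$ satisfies the constraint.

**Proposition 6.** Let $D$ be the sum of the test cycles of a set of constraints, and let $B=A(Y_0-D)\in\mathcal R$. Then $O\mapsto Y(O)-D$ is a bijection from the orientations satisfying all the constraints to the permutations $X$ with $AX=B$. All these $X$ are nonempty.

*Proof.* The equation $AX=B$ is equivalent to $A(X+D)=AY_0$. By Proposition 5, this says that $X=Y(O)-D$ for some $O$, which is then unique.

The element $Y(O)-D$ is a permutation exactly when $Y(O)$ contains every test cycle, that is, when $O$ satisfies every constraint. It is nonzero because $D$ has no term $[u,S_e]$. ∎

## 4. From formulas to labelled graphs

We need a graph with small labels and very few ratios. We obtain it from the classical rearrangeable networks of Beneš [8].

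**Lemma 7.** Let $\Sigma$ be a finite alphabet. Every bijection $\sigma$ of $\Sigma^h$ is a composition of $2h-1$ bijections, each of which changes every word in at most one coordinate. They can be found in time polynomial in $h$ and $|\Sigma|^h$.

*Proof.* The case $h=1$ is trivial. For $h>1$, let $\bar w$ denote the word $w$ without its first letter. Form a bipartite multigraph on two copies of $\Sigma^{h-1}$, with one edge from $\bar w$ to $\overline{\sigma(w)}$ for each word $w$. It is $|\Sigma|$-regular. By König's theorem, repeatedly removing perfect matchings gives a proper edge colouring $\chi$ with colour set $\Sigma$.

First send $w$ to $(\chi(w),\bar w)$. For each colour, the edges of that colour define a bijection of $\Sigma^{h-1}$. By induction, we can perform these bijections in parallel in $2h-3$ steps, reaching $(\chi(w),\overline{\sigma(w)})$. Finally, change the first letter to reach $\sigma(w)$. The first and last steps are bijections because the colouring is proper. ∎

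### 4.1 The graph

Let $\varphi$ have $m$ clauses. By repeating literals, assume that each clause has exactly three. For each variable $x$, add the clause $x\vee x\vee\neg x$. This preserves the satisfying assignments, and every variable now occurs with both signs. Let $M\le12m$ be the number of literal occurrences.

Let $h$ be the least positive integer with $2^{h^2}\ge M$. Put $r=2^h$ and $\Sigma=\{1,\dots,r\}$. Then
$$h=O(\sqrt{\log M}),\qquad M\le r^h\le 4^hM .$$
List $\Sigma^h$ in a reflected Gray order, so that consecutive words differ in exactly one coordinate.

Assign the first $M$ words to the literal occurrences in two ways:

- As *start words*: the occurrences of each variable are consecutive, with the positive ones first.
- As *end words*: the three occurrences in each clause are consecutive.

Extend the map from start words to end words to a bijection $\sigma$ of $\Sigma^h$. Write $\sigma=\sigma_{2h-1}\circ\dots\circ\sigma_1$ as in Lemma 7. The occurrence with start word $w$ gets a *wire*, namely the path
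$$(0,w),\ (1,\sigma_1w),\ (2,\sigma_2\sigma_1w),\ \dots,\ (2h-1,\sigma w).$$
These paths are vertex-disjoint. The graph $G$ consists of the wires and the following extra edges.

- For each variable, join the start vertices $v_1,\dots,v_t$ of its occurrences, in order, into a *variable path*. The occurrence at $v_1$ is positive and the one at $v_t$ is negative.
- For each clause, with end vertices $z_1,z_2,z_3$ in order, add the edges $z_1z_2$ and $z_3z_2$. Regard them as extensions of the first and third wires, so that all three wires end at $z_2$.

The graph is simple, has maximum degree $3$, and has $O(hM)$ edges. The words at the two ends of any edge differ in at most one coordinate.

### 4.2 The constraints

To *tie* two edges $e,f$ at a vertex $u$ is to impose both $(u,\{e,f\},\mathrm{in})$ and $(u,\{e,f\},\mathrm{out})$. Exactly one of the two edges must then point into $u$. We impose the following constraints.

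1. Tie consecutive edges along every wire and every variable path.
2. At the start vertex $v_i$ of a positive occurrence, tie the wire edge to $v_iv_{i+1}$. At the start vertex $v_i$ of a negative occurrence, tie it to $v_{i-1}v_i$.
3. At each clause vertex $z_2$, require at least one of the three edges to point in.

Rule 1 says that every wire and every variable path is a directed path. Call a variable true if its path is directed towards $v_1$. Rule 2 then says that a wire is directed towards its clause if and only if its literal is true.

Each truth assignment thus corresponds to exactly one orientation obeying rules 1 and 2. That orientation obeys rule 3 exactly when the assignment satisfies $\varphi$.

### 4.3 Labels and sizes

Put $\kappa=6h+6$, and let $Q$ consist of the first $2\kappa+62$ primes. Name the next $2h+hr$ primes $\rho_i$, for $0\le i<2h$, and $p_{j,s}$, for $1\le j\le h$ and $s\in\Sigma$. Label the vertices by
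$$d(i,w)=\rho_i\prod_{j=1}^h p_{j,w_j}.$$
The labels are distinct, squarefree and coprime to $\pi(Q)$.

The ratio of an edge is determined by the first entries of its two endpoints, a coordinate outside which their words agree, and the two letters in that coordinate. So the number of types is at most
$$5(2h)^2hr^2=20h^3\,4^h\le2^\kappa .$$

Section 3 therefore applies and gives $A$ and $B$. If $B$ is not a nonempty permutation, then $\varphi$ is unsatisfiable by Proposition 6, and we output $(A,B)=(C_2,C_3)$ instead. Since factors of nonempty permutations are permutations, Proposition 6 proves part 1 of Theorem 1.

We now bound the sizes. By Chebyshev's estimate, the $j$th prime is $O(j\log j)$. Hence $\pi(Q)\le2^{O(h\log h)}$, and every prime in a label is $O(h^2r)$. Each $\delta_e$ has at most $4$ prime factors, and each $\lambda_e$ has at most $h+3$. Thus
$$\delta_e\le2^{O(h)},\qquad \lambda_e\le r^h\,2^{O(h\log h)}\le M\,2^{O(h\log h)} .$$

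The cycles in (2) correspond to distinct subsets of $Q$, so
$$|A|\le2^{|Q|}\,\pi(Q)\max_e\delta_e\le2^{O(h\log h)}=m^{o(1)} .$$
By (3),
$$|B|\le|A|\,|Y_0|=|A|\sum_{e\in E}2^k\lambda_e\pi(S_e)\le M^2\,2^{O(h\log h)}=m^{2+o(1)} .$$
All the objects in the construction have polynomial size, and $A$ and $B$ can be written out as graphs in polynomial time.

## 5. Irreducibility

**Lemma 8.** The permutation $A$ in (2) is irreducible.

*Proof.* We use two properties of (2). First, no length is repeated. Second, no length is a proper multiple of an $a_R$. Indeed, the sets $R$ all have the same size, and each $a_\tau$ has fewer prime factors in $Q$ than $a_R$ does.

Suppose $A=YZ$. Every length $y$ of $Y$ is coprime to every length $z$ of $Z$, since otherwise $C_yC_z$ would contain a repeated length. So the lengths of $A$ are exactly the products $yz$. Each prime that occurs belongs either to lengths of $Y$ only or to lengths of $Z$ only.

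Suppose that $q\in Q$ belongs to $Y$ and $q'\in Q$ belongs to $Z$. Choose $R$ containing $q'$ but not $q$, and write $a_R=yz$. Then $a_Rq'/q$ is also a length of $A$, so $zq'$ is a length of $Z$. But then $yzq'=a_Rq'$ is a length of $A$, a contradiction.

We may therefore assume that all of $Q$ belongs to $Y$. Then each $a_R$ is a length of $Y$, so $a_Rz$ is a length of $A$ for every length $z$ of $Z$. This forces $z=1$. As $A$ has no repeated length, $Z=C_1$. ∎

**Lemma 9.** Let $F_0,F_1$ be nonempty permutations and let $p>|F_0|+|F_1|$ be prime. Suppose $F_0+C_pF_1=YZ$. Then, after possibly exchanging $Y$ and $Z$, there are permutations $Z_0,Z_1$ with
$$Z=Z_0+C_pZ_1,\qquad YZ_0=F_0,\qquad YZ_1=F_1 .$$

*Proof.* Both factors are permutations, and $|Y||Z|=|F_0|+p|F_1|<p^2$. So we may assume $|Y|<p$, and no length of $Z$ is divisible by $p^2$. Write $Z=Z_0+C_pZ_1$, where the lengths of $Z_0$ and $Z_1$ are coprime to $p$.

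Comparing the lengths coprime to $p$ gives $YZ_0=F_0$. Comparing the other lengths gives $C_pYZ_1=C_pF_1$. On both sides of this last equation, multiplication by $C_p$ simply multiplies every length by $p$. Hence $YZ_1=F_1$. ∎

**End of the proof of Theorem 1.** By Bertrand's postulate, choose a prime $p$ with $|A|+|B|<p\le2(|A|+|B|)$. Put
$$H=B+C_pA .$$
Then $|H|\le m^{2+o(1)}$, which completes part 3.

The permutation $A$ is irreducible, by Lemma 8 or because $A=C_2$. By Lemma 9, the factorizations of $H$ into two factors other than $C_1$ are therefore exactly
$$H=A\,(X+C_p)\quad\text{with }AX=B .$$
Lemma 9 with $(F_0,F_1)=(X,C_1)$ shows that each $X+C_p$ is irreducible. So both factors are always irreducible, and $H$ has no factorization with more than two nontrivial factors. Part 2 now follows from part 1. ∎

**Proof of Corollary 2.** Isomorphism of functional digraphs can be tested in polynomial time, which gives membership in NP and coNP. Quotients of permutations are uniquely encoded by integer partitions, which gives membership in #P. Hardness follows from Theorem 1, since 3-SAT is NP-complete and its counting version is #P-complete [9].

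An algorithm as in part 2 would decide 3-SAT in time $2^{m^{1-2\varepsilon+o(1)}}$. By the sparsification lemma [10], this contradicts ETH.

For part 3, apply Theorem 1 to $\bigwedge_{i=1}^m(x_i\vee x_i\vee\neg x_i)$. The resulting $H$ has $2^m$ factorizations and at most $m^{2+o(1)}$ points. ∎

## 6. A matching algorithm for all systems

### 6.1 Tools

Let $X$ be a system with map $f$. Its *unroll* $\mathcal U(X)$, introduced in [2], is the forest whose vertices are the pairs $(x,i)$ with $i\ge0$ and $f^i(x)$ periodic. Its arcs are $(x,i)\to(f(x),i-1)$ for $i\ge1$. The map $\mathcal U$ is a semiring homomorphism when forests are multiplied level by level.

We use two known results.

**Theorem A** (Porreca and Rolland [4, Theorems 1 and 2]). Let $P$ be a nonconstant polynomial over systems. Then $\mathcal U(P(X))=\mathcal U(P(X'))$ if and only if $\mathcal U(X)=\mathcal U(X')$. Given $P$ and $B$, one can in polynomial time find a system $X$ with $\mathcal U(P(X))=\mathcal U(B)$, or report that none exists.

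**Theorem B** (Bridoux, Crespelle, Phan and Richard [3, Theorem 1]). For nonempty permutations $A,B$, the solutions of $AX=B$ can be counted in time $O(|B|^3(|B|/|A|)^s)$. Here $s$ is the number of divisors of the least common multiple of the lengths of $A$.

A connected system is a cyclic word whose letters are the finite rooted trees attached along its cycle. This word is uniquely a power $\omega^i$ of a primitive cyclic word $\omega$. Let $p(\omega)$ be the number of letters of $\omega$.

For a system $X$, let $X_\omega$ be the permutation with one cycle $C_i$ for each component $\omega^i$ of $X$. The map $X\mapsto(X_\omega)_\omega$ is a bijection from systems to finitely supported families of permutations. It can be computed in polynomial time in both directions.

Each tree of $\mathcal U(\omega^i)$ has a unique infinite branch. The finite trees along that branch repeat $\omega$ periodically, so they determine $\omega$. Also $\mathcal U(\omega^i)=i\,\mathcal U(\omega)$. Hence
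$$\mathcal U(X)=\mathcal U(X')\iff |X_\omega|=|X'_\omega|\text{ for all }\omega .\tag{6}$$

Following [4, 5], let $\Lambda_jX$ be the sum of the components of $X$ whose cycle length divides $j$. This is a semiring endomorphism, because cycle lengths in a product are least common multiples. Directly from the definitions,
$$|(\Lambda_jX)_\omega|=\begin{cases}\operatorname{Fix}_{j/p(\omega)}(X_\omega)&\text{if }p(\omega)\mid j,\\0&\text{otherwise.}\end{cases}\tag{7}$$
The marks determine a permutation, so (6) and (7) give
$$X=X'\iff\mathcal U(\Lambda_jX)=\mathcal U(\Lambda_jX')\text{ for all }j.\tag{8}$$

### 6.2 Splitting an equation into permutation divisions

Let $P=\sum_iA_iX^i$. Remove the components of $A_0$ from $B$; if this is impossible, there is no solution. We may thus assume $A_0=0$.

Let $L$ be the set of cycle lengths in the coefficients. Call $j$ *active* if it is a multiple of some $a\in L$. The polynomial $\Lambda_jP=\sum_i(\Lambda_jA_i)X^i$ is nonconstant if $j$ is active, and zero otherwise. Define
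$$D_\omega=\sum_{a\in L}C_{a/\gcd(a,\,p(\omega))}.$$
An integer $i$ is a multiple of a length of $D_\omega$ exactly when $i\,p(\omega)$ is active.

**Lemma 10.** $P(X)=P(X')$ if and only if $D_\omega X_\omega=D_\omega X'_\omega$ for every $\omega$.

*Proof.* By (8) and Theorem A, $P(X)=P(X')$ is equivalent to
$$\mathcal U(\Lambda_jX)=\mathcal U(\Lambda_jX')\quad\text{for every active }j.$$
By (6) and (7), this says that $\operatorname{Fix}_i(X_\omega)=\operatorname{Fix}_i(X'_\omega)$ whenever $i\,p(\omega)$ is active. Lemma 4 finishes the proof. ∎

### 6.3 Proof of Theorem 3

Suppose for the moment that $P(X)=B$ has a solution $X$. Then $|X|\le|B|$. We show how to compute
$$\Omega=\{\omega:X_\omega\ne0\}\qquad\text{and}\qquad E_\omega=D_\omega X_\omega\quad(\omega\in\Omega)$$
in polynomial time, without knowing $X$.

Theorem A applied to $(P,B)$ gives a system with the same unroll as $X$. By (6), this yields $\Omega$.

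For an active $j$, Theorem A applied to $(\Lambda_jP,\Lambda_jB)$ likewise yields all the numbers in (7). We can therefore compute
$$\operatorname{Fix}_i(E_\omega)=\operatorname{Fix}_i(D_\omega)\operatorname{Fix}_i(X_\omega).$$
Indeed, the second factor is known when $i\,p(\omega)$ is active, and the first factor is zero otherwise. Since $|E_\omega|\le|D_\omega||B|$, Möbius inversion over $i\le|D_\omega||B|$ recovers $E_\omega$.

On an arbitrary input, the algorithm proceeds as follows.

1. Run the computation above. Reject if a step fails, or if some $E_\omega$ is not a nonempty permutation on at most $|D_\omega||B|$ points.
2. For each $\omega\in\Omega$, find a permutation $X'_\omega$ with $D_\omega X'_\omega=E_\omega$. Reject if there is none.
3. Assemble $X'$, taking $X'_\omega=0$ for $\omega\notin\Omega$. Check that $\sum_i|A_i||X'|^i=|B|$, and then that $P(X')=B$. Return $X'$ if both checks succeed, and reject otherwise.

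Any system returned is a solution, by step 3. If a solution exists, Lemma 10 shows that the algorithm returns one. In that case Lemma 10 also shows that the number of solutions is
$$\prod_{\omega\in\Omega}\#\{Z:D_\omega Z=E_\omega\}.$$

Step 2 needs only a decision oracle. To solve $DZ=E$ with $E\neq0$, find $i\le|E|$ such that $E-DC_i$ is a permutation divisible by $D$. Add $C_i$ to the solution and repeat with $E-DC_i$. This proves the claimed reductions.

For part 1, every quotient in step 2 has at most $|B|$ points. We can find and count the quotients by enumerating $2^{O(\sqrt{|B|})}$ integer partitions.

For part 2, the lengths of every $D_\omega$ divide $\operatorname{lcm}L$, which is bounded. Theorem B then runs in polynomial time.

For part 3, a reducible system with $n$ states has a factor $A$ with $2\le|A|\le\sqrt n$. A system with $s$ states can be described by a string of length $O(s)$, using parentheses for the trees and separators for the components. So all candidates for $A$ can be listed in time $2^{O(\sqrt n)}$. Test each of them using part 1. ∎
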